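\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}

\newcommand{\norm}[1]{\|{#1}\|_1}
\newcommand{\setZ}{{\mathbb Z}}
\newcommand{\setQ}{{\mathbb Q}}
\newcommand{\setR}{{\mathbb R}}

\begin{document}

\title{A counting approach to sumsets with quasicubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a subset of a quasicube in a commutative group, for example any subset of $\{0,1\}^d\subset\setZ^d$. Matolcsi, Ruzsa, Shakan and Zhelezov proved that
$$|A+B+V|\geq |V|\,|A|^{1/2}|B|^{1/2}$$
for all finite sets $A,B$. We prove this by merging the normalized fiber sizes of $A$ and $B$ into one decreasing list and looking at consecutive terms. Neither the Pr\'ekopa--Leindler inequality nor a variational argument is needed.
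\end{abstract}

\maketitle

\section{Introduction}

Certain configurations force every set that contains them to have a large sumset. By Freiman's lemma, a finite set $A\subset\setZ^d$ that contains the vertices of a $d$-dimensional simplex satisfies
$$|A+A|\geq (d+1)|A|-\binom{d+1}{2}.$$
Green and Tao \cite{GreenTao} showed that a $d$-dimensional cube forces growth by a factor exponential in $d$. Matolcsi, Ruzsa, Shakan and Zhelezov \cite{MRSZ} extended this to arbitrary subsets of cubes and of more general sets called quasicubes, with a factor depending only on the size of the subset. The purpose of this note is to give a simpler proof of their theorem.

Part I states the results for sets. In Part II an induction on the dimension reduces the main theorem to an inequality for functions of one variable. All the difficulty lies in that inequality, and our contribution is its proof in Section~\ref{sec:merge}. The only fact about sumsets used there is
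\begin{equation}\label{CD}
|X+Y|\geq |X|+|Y|-1
\end{equation}
for finite nonempty $X,Y\subset\setQ$. It holds because $X+\min Y$ and $\max X+Y$ have exactly one common element.

\vskip 1cm
\centerline{\large\bf Part I: sets}

\section{Main results}

Throughout, $G$ is a commutative group, possibly with torsion. The following notions come from \cite{MRSZ}.

\begin{Def}[Induced doubling and tripling]
For a finite set $V\subset G$ put
$$\alpha(V)=\inf_{A,B\supset V}\frac{|A+B|}{\sqrt{|A||B|}},\qquad
\beta(V)=\inf_{A,B}\frac{|A+B+V|}{\sqrt{|A||B|}},$$
where $A,B$ run over finite nonempty subsets of $G$.
\end{Def}

\begin{Def}[Quasicubes]\label{def:quasi}
The quasicubes of dimension $0$ are the one-element sets. For $d\geq1$, a \emph{quasicube of dimension $d$} is a union $U=U_0\cup U_1$ of two quasicubes of dimension $d-1$ such that
$$U_0\subset G'+w_0,\qquad U_1\subset G'+w_1$$
for some subgroup $G'$ and some $w_0,w_1\in G$ whose difference has infinite order in $G/G'$.
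\end{Def}

The theorem we reprove is the central result of that paper, \cite[Theorem~2.7]{MRSZ}.

\begin{Th}[Tripling and doubling of subsets of quasicubes]\label{main}
If $V$ is a subset of a $d$-dimensional quasicube $U\subset G$, then
\begin{equation}\label{sumset}
|A+B+V|\geq |V|\sqrt{|A||B|}
\end{equation}
for all finite $A,B\subset G$. Consequently
$$\beta(V)=|V|,\qquad \alpha(V)\geq|V|^{1/2},$$
and in particular $\beta(U)=2^d$ and $\alpha(U)\geq 2^{d/2}$.
\end{Th}

The earlier proofs, like ours, pass through a two-point inequality (Theorem~\ref{twopoint} below, for functions on $\setZ$). In \cite{MRSZ} it is proved by perturbing a minimal counterexample and showing that it must consist of geometric progressions. The simplest earlier proof we know is that of Green, Matolcsi, Ruzsa, Shakan and Zhelezov \cite{GMRSZ}, which was adapted to more summands in \cite{BIKM}. It extends the sequences to piecewise exponential functions on $\setR$ and invokes the Pr\'ekopa--Leindler inequality \cite{Prekopa}. It then needs a second argument, over residue classes, because the two halves of $U$ need not lie in adjacent fibers.

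We replace the interpolation, the integral inequality and the residue class argument by one count and a quadratic inequality between four numbers. The count works on $\setQ$, so the distance between the halves of $U$ is irrelevant. Torsion needs no separate treatment either.

Several ingredients are borrowed. The induction over fibers and the passage from $\beta$ to $\alpha$ are those of \cite{MRSZ}. Sorting values and then applying \eqref{CD} occurs in \cite[Lemma~11.4]{MRSZ}. Scaling two functions to have the same maximum is a classical device, see \cite{BL}. The quadratic inequality is the one in the usual proof of the four functions theorem of Ahlswede and Daykin \cite{AD}. What appears to be new is Lemma~\ref{merge} and the bound \eqref{pair} that it gives for two consecutive terms.

Theorem~\ref{main} has a companion with unequal exponents, \cite[Theorem~2.11]{MRSZ}.

\begin{Th}[Asymmetric tripling]\label{asym}
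Let $1<p,q<\infty$ with $1/p+1/q=1$, and put $c_p=p^{1/p}q^{1/q}/2$. If $V$ is a subset of a $d$-dimensional quasicube in $G$, then
$$|A+B+V|\geq c_p^d\,|V|\,|A|^{1/p}|B|^{1/q}$$
for all finite $A,B\subset G$.
\end{Th}

For completeness we prove this in Section~\ref{sec:asym}. There we do use the interpolation of \cite{GMRSZ}, in a finite form. The proof of Theorem~\ref{main} does not depend on that section.

\section{From tripling to doubling}

We first check that \eqref{sumset} implies the rest of Theorem~\ref{main}. It says that $\beta(V)\geq|V|$, and the choice $A=B=\{0\}$ gives equality. For $\alpha$, and nowhere else, we use a standard result; see \cite{Petridis} for a short proof.

\begin{Lemma}[Pl\"unnecke]\label{Plu}
If $A,B\subset G$ are finite and nonempty and $|A+B|=K|A|$, then $|X+B+B|\leq K^2|X|$ for some nonempty $X\subset A$.
\end{Lemma}

Let $A,B\supset V$, where by symmetry $|A|\geq|B|$, and take $K$ and $X$ from the lemma. By \eqref{sumset},
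$$|V|\sqrt{|X||B|}\leq|X+B+V|\leq|X+B+B|\leq K^2|X|.$$
Hence
$$|V|\leq K^2\sqrt{\frac{|A|}{|B|}}\leq K^2\,\frac{|A|}{|B|}=\frac{|A+B|^2}{|A||B|},$$
which gives $\alpha(V)\geq|V|^{1/2}$. The statements about $U$ follow since $|U|=2^d$.

\vskip 1cm
\centerline{\large\bf Part II: functions}

\section{Reduction to a two-point inequality}\label{sec:red}

From now on $f,g,h$ are finitely supported functions $\setQ\to[0,\infty)$, and $\norm{f}=\sum_x f(x)$.

\begin{Th}[Two-point inequality]\label{twopoint}
Let $u\geq v\geq0$, and suppose that for all $x,y\in\setQ$
\begin{equation}\label{hyp}
h(x+y)\geq u\sqrt{f(x)g(y)},\qquad h(x+y+1)\geq v\sqrt{f(x)g(y)}.
\end{equation}
Then
$$\norm{h}\geq(u+v)\sqrt{\norm{f}\norm{g}}.$$
\end{Th}

\begin{Ex}[Geometric progressions, after \cite{MRSZ}]
Let $u=1$ and $0<v\leq1$. Put $f(i)=g(i)=v^{2i}$ for $i=0,\dots,r-1$ and $h(i)=v^i$ for $i=0,\dots,2r-1$, and let the functions vanish elsewhere. Then equality holds in the theorem. The values of $f$ and $g$ together form the list $1,1,v^2,v^2,\dots$, and the geometric means of its consecutive terms are the values $1,v,v^2,\dots$ of $h$. Lemma~\ref{merge} will show that this pattern persists in general as a lower bound.
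\end{Ex}

\begin{proof}[Proof of Theorem~\ref{main}, given Theorem~\ref{twopoint}]
We prove \eqref{sumset} by induction on $d$. It is trivial if one of the sets is empty. For $d=0$ it follows from $|A+B|\geq\max(|A|,|B|)$.

Let $d\geq1$ and use the notation of Definition~\ref{def:quasi}. Put $V_e=V\cap U_e$ for $e=0,1$, numbering the halves so that $|V_0|\geq|V_1|$. As $w_1-w_0$ has infinite order in $G/G'$ and $\setQ$ is divisible, there is a homomorphism $\varphi:G\to\setQ$ that vanishes on $G'$ and has $\varphi(w_1-w_0)=1$. Write $A_x=A\cap\varphi^{-1}(x)$ and $B_y=B\cap\varphi^{-1}(y)$, and put
$$f(x)=|A_x|,\qquad g(y)=|B_y|,$$
$$h(t)=|\{s\in A+B+V:\ \varphi(s-w_0)=t\}|.$$
Every element of $A_x+B_y+V_e$ is counted by $h(x+y+e)$. So the induction hypothesis gives
$$h(x+y+e)\geq|A_x+B_y+V_e|\geq|V_e|\sqrt{f(x)g(y)}.$$
Theorem~\ref{twopoint} with $u=|V_0|$ and $v=|V_1|$ now yields \eqref{sumset}.
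\end{proof}

\section{The merged list}\label{sec:merge}

In proving Theorem~\ref{twopoint} we may assume that $f$ and $g$ are not identically zero. After dividing $f$, $g$ and $h$ by $\max f$, $\max g$ and $\sqrt{\max f\cdot\max g}$ respectively, we may also assume that
$$\max f=\max g=1.$$
Write the nonzero values of $f$ and those of $g$, with multiplicity, in a single list
$$1=z_1=z_2\geq z_3\geq\cdots,$$
breaking ties so that $z_1$ comes from $f$ and $z_2$ from $g$. List the nonzero values of $h$, with multiplicity, as $h_1\geq h_2\geq\cdots$. Continue both lists with zeros.

\begin{Lemma}[Consecutive terms]\label{merge}
For every $n\geq1$,
$$h_n\geq u\sqrt{z_nz_{n+1}},\qquad h_{n+1}\geq v\sqrt{z_nz_{n+1}}.$$
\end{Lemma}

\begin{proof}
We may assume $z_{n+1}>0$. The terms $z_1,\dots,z_{n+1}$ are the values of $f$ on a set $X$ and of $g$ on a set $Y$, where $X,Y$ are nonempty and $|X|+|Y|=n+1$. For $x\in X$ and $y\in Y$, the numbers $f(x)$ and $g(y)$ occupy two different places among these terms, so
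$$f(x)g(y)\geq z_nz_{n+1}.$$
By \eqref{hyp} and $u\geq v$, we have $h\geq u\sqrt{z_nz_{n+1}}$ on $X+Y$ and $h\geq v\sqrt{z_nz_{n+1}}$ on $X+Y+\{0,1\}$. By \eqref{CD}, these sets have at least $n$ and $n+1$ elements respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twopoint}]
We claim that for every $n\geq1$
\begin{equation}\label{pair}
h_n+h_{n+1}\geq vz_n+uz_{n+1}.
\end{equation}
Put $P=vz_n$ and $Q=uz_{n+1}$. The lemma gives $h_n\geq Q$ and $h_nh_{n+1}\geq PQ$. It also gives $h_n\geq P$, since $h_1\geq u\geq v$ and $h_n\geq v\sqrt{z_{n-1}z_n}$ for $n\geq2$. Therefore
$$0\leq(h_n-P)(h_n-Q)\leq h_n(h_n+h_{n+1}-P-Q).$$
This proves \eqref{pair} if $h_n>0$, and otherwise $P=Q=0$.

Now sum \eqref{pair} over $n\geq1$ and add $h_1\geq uz_1$. The result is
$$2\norm{h}\geq(u+v)\sum_n z_n=(u+v)\bigl(\norm{f}+\norm{g}\bigr),$$
and the right side is at least $2(u+v)\sqrt{\norm{f}\norm{g}}$.
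\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Asymmetric tripling}\label{sec:asym}

Let $p,q,c_p$ be as in Theorem~\ref{asym}. The weighted inequality of arithmetic and geometric means gives
\begin{equation}\label{amgm}
a+b=\frac{pa}{p}+\frac{qb}{q}\geq2c_p\,a^{1/p}b^{1/q}\qquad(a,b\geq0).
\end{equation}
Taking $a=b=1$ shows that $c_p\leq1$.

\begin{Th}[Asymmetric two-point inequality]\label{twopointp}
Let $u\geq v>0$, and suppose that for all $x,y\in\setQ$
$$h(x+y)\geq uf(x)^{1/p}g(y)^{1/q},\qquad h(x+y+1)\geq vf(x)^{1/p}g(y)^{1/q}.$$
Then $\norm{h}\geq c_p(u+v)\norm{f}^{1/p}\norm{g}^{1/q}$.
\end{Th}

\begin{proof}[Proof of Theorem~\ref{asym}, given Theorem~\ref{twopointp}]
Follow the induction of Section~\ref{sec:red}, with the same base case and the same $f,g,h$. If $V_1$ is empty, the induction hypothesis already suffices, as $c_p\leq1$. Otherwise it lets us apply Theorem~\ref{twopointp} with $u=c_p^{d-1}|V_0|$ and $v=c_p^{d-1}|V_1|$.
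\end{proof}

\begin{proof}[Proof of Theorem~\ref{twopointp}]
By scaling we may assume $u=\max f=\max g=1$. Choose a positive integer $D$ such that $f,g,h$ are supported on $\Gamma=\frac1D\setZ$. Let $m$ be a positive integer coprime to $D$, and put $\rho=v^{1/m}\leq1$. The points $x+k/m$ with $x\in\Gamma$ and $k=0,\dots,m-1$ are distinct, so we may define
$$\tilde f\bigl(x+\tfrac km\bigr)=\rho^{pk}f(x),\quad
\tilde g\bigl(x+\tfrac km\bigr)=\rho^{qk}g(x),\quad
\tilde h\bigl(x+\tfrac km\bigr)=\rho^{k}h(x),$$
and let these functions vanish elsewhere. Take two such points $s=x+k/m$ and $t=y+l/m$, and let $e\in\{0,1\}$. Then $k+l+e=jm+r$ with $j\in\{0,1\}$ and $0\leq r<m$, and
\begin{align*}
\tilde h\bigl(s+t+\tfrac em\bigr)&=\rho^rh(x+y+j)\geq\rho^{jm+r}f(x)^{1/p}g(y)^{1/q}\\
&=\rho^e\tilde f(s)^{1/p}\tilde g(t)^{1/q}\geq\rho\min\bigl(\tilde f(s),\tilde g(t)\bigr).
\end{align*}

As in Section~\ref{sec:merge}, merge the values of $\tilde f,\tilde g$ into a list $(z_n)$ and sort those of $\tilde h$ into a list $(\tilde h_n)$. If $n\geq2$ and $z_n>0$, then $z_1,\dots,z_n$ come from nonempty sets $X,Y$ with $|X|+|Y|=n$. We have $\tilde h\geq\rho z_n$ on $X+Y+\{0,1/m\}$, which has at least $n$ elements by \eqref{CD}. Hence $\tilde h_n\geq\rho z_n$, and this also holds for $n=1$ because $z_1=z_2$.

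Write $\sigma_a=\sum_{k=0}^{m-1}\rho^{ak}$. Summing over $n$ and using \eqref{amgm}, we get
$$\sigma_1\norm{h}\geq\rho\bigl(\sigma_p\norm{f}+\sigma_q\norm{g}\bigr)
\geq2\rho c_p\,\sigma_p^{1/p}\sigma_q^{1/q}\,\norm{f}^{1/p}\norm{g}^{1/q}.$$
By H\"older's inequality,
$$2\sigma_p^{1/p}\sigma_q^{1/q}\geq2\sigma_2\geq(1+\rho)\sigma_2=\sum_{k=0}^{2m-1}\rho^k=(1+v)\sigma_1.$$
Thus $\norm{h}\geq\rho c_p(1+v)\norm{f}^{1/p}\norm{g}^{1/q}$. Finally let $m\to\infty$, so that $\rho\to1$.
\end{proof}

\end{document}
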